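# Homotopy limits of dg-categories and $\mathrm A_\infty$-comodules via décalage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Arkhipov and Ørsted (2018b) that describes homotopy descent along a groupoid in affine dg-schemes by $\mathrm A_\infty$-comodules. We also reprove the underlying formula for the homotopy limit of an arbitrary cosimplicial dg-category. The argument needs no simplicial resolution of dg-categories, no Reedy fibrancy and no homotopy ends. These are replaced by one explicit homotopy on the décalage of the diagram and the two-out-of-six property.

## 1 Introduction

Consider a groupoid $X_1\rightrightarrows X_0$ in affine schemes, with $X_0=\operatorname{Spec}A$ and $X_1=\operatorname{Spec}C$. A quasi-coherent sheaf on the quotient has two classical descriptions. It is a descent datum, that is, an $A$-module whose two pullbacks to $X_1$ are identified by an isomorphism satisfying the cocycle condition. It is also a counital comodule over $C$. For dg-modules, the category of descent data is replaced by a homotopy limit of dg-categories. Arkhipov and Ørsted (2018b) showed that the second description survives in the following form.

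**3.13. Theorem.** *Let $\mathbf X_1\rightrightarrows\mathbf X_0$ be a groupoid in affine dg-schemes, with nerve $\mathbf X_\bullet$. Let $A$ and $C$ be the dg-algebras of functions on $\mathbf X_0$ and $\mathbf X_1$, so that $C$ is a counital coalgebra in dg-bimodules over $A$. Then there is a quasi-equivalence*
$$\operatorname{holim}_{\boldsymbol\Delta}\mathbf{QCoh}(\mathbf X_\bullet)\;\simeq\;C\text{-}\mathsf{comod}^{\mathsf{hcu},\mathsf{formal}}_\infty(A)$$
*with the dg-category of formal, homotopy-counital $\mathrm A_\infty$-comodules over $C$.*

Most of the difficulty lies in a general statement, Proposition 3.3 below. It says that the homotopy limit of any cosimplicial dg-category $\mathscr A$ is an explicit dg-category $T\mathscr A$ of Maurer–Cartan elements, modelled on the twisted complexes of Toledo and Tong (1978). Block, Holstein and Wei (2017) obtained such a description for Reedy fibrant diagrams. Arkhipov and Ørsted proved it in general, settling Conjecture 1 of that paper.

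Their proof has three inputs:

- the fat totalization formula, which comes from the theory of homotopy ends (Arkhipov and Ørsted 2018a);
- the simplicial resolution of Holstein (2014), whose Reedy fibrancy was established by Arkhipov and Poliakova (2018) by lifting homotopy equivalences along matching maps;
- the evaluation of an end of dg-categories of $\mathrm A_\infty$-functors.

The recent comparison in Appendix B of *Zariski descent via A-infinity-modules* (2026) also goes through fat totalization.

We use none of these inputs, and we never have to prove that a dg-functor is a fibration. The functor $T$ preserves quasi-equivalences and receives a map $\iota$ from the strict limit. Applying $T$ to the shifts of $\mathscr A$ gives a second diagram $R\mathscr A$, equivalent to $\mathscr A$, and a chain
$$\lim\mathscr A\longrightarrow T\mathscr A\longrightarrow\lim R\mathscr A\longrightarrow TR\mathscr A .$$
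After fibrant replacement, both composites of two consecutive arrows are quasi-equivalences, so every arrow is one. The computation behind this is Lemma 3.5.

The method has antecedents. Décalage is due to Illusie (1972), and Lemma 3.5 is an analogue of his homotopy between its two augmentations. Rodríguez González (2008, 2011) used that homotopy to recognize homotopy colimits among functors satisfying her descent axioms, and our strategy is a relative of hers. Wei (2019) constructed natural transformations on twisted complexes from simplicial homotopies. Lemma 3.4 consists of standard filtration arguments; compare Lefèvre-Hasegawa (2003, Proposition 8.2.2.3) and Goldman and Millson (1988). The final translation into comodules follows the idea of Arkhipov and Ørsted. No result mentioned in this introduction is assumed below.

Chapter 2 fixes definitions and lists the three facts about model categories that we quote. Chapter 3 contains the proofs.

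## 2 Differential graded categories and $\mathrm A_\infty$-comodules

We work over a commutative ring $k$, for instance a field. Complexes are cohomological and the Koszul sign rule is in force. Categories of modules are treated as small by passing to a larger universe.

### Homotopy limits

A *homotopy equivalence* in a dg-category $\mathscr B$ is a closed morphism of degree $0$ that is invertible in $H^0\mathscr B$. A dg-functor $F$ is a *quasi-equivalence* if $H^*F$ is an equivalence of graded categories.

We write $F\sim G$ if there is a natural isomorphism $H^*F\cong H^*G$ of degree $0$. This relation is compatible with composition. If $F\sim G$ and $G$ is a quasi-equivalence, then so is $F$.

Quasi-equivalences have the *two-out-of-six property*: if $GF$ and $EG$ are quasi-equivalences, then so are $E$, $F$ and $G$. Indeed, $H^*G$ then has both a left and a right quasi-inverse.

We quote the following facts.

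**(a)** Dg-categories form a combinatorial model category whose weak equivalences are the quasi-equivalences. Its fibrations are the dg-functors that are surjective on Hom complexes and induce isofibrations on $H^0$ (Tabuada 2005; Lurie 2017, Proposition 1.3.1.19). In particular, every dg-category is fibrant. A trivial fibration is surjective on objects and is a surjective quasi-isomorphism on Hom complexes.

**(b)** Diagrams in a combinatorial model category carry two model structures with componentwise weak equivalences. In the *projective* one the fibrations are componentwise, and in the *injective* one the cofibrations are (Lurie 2009, Proposition A.2.8.2).

**(c)** Ken Brown's lemma: if a functor between model categories takes trivial fibrations between fibrant objects to weak equivalences, then it preserves all weak equivalences between fibrant objects (Hovey 1999, Lemma 1.1.12).

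The limit functor is right Quillen for the injective structure. By (c), it preserves weak equivalences between injectively fibrant diagrams. By definition, $\operatorname{holim}\mathscr A=\lim\mathscr F$, where $\mathscr A\to\mathscr F$ is an injectively fibrant replacement.

### $\mathrm A_\infty$-comodules

Let $A$ be a dg-algebra and $(C,\Delta,\varepsilon)$ a counital coalgebra in dg-bimodules over $A$. Tensor products are taken over $A$, and $\Delta^{(i)}$ means $\Delta$ applied to the $i$th factor.

For dg-modules $M$ and $N$, a *sequence* $f\colon M\to N$ of degree $|f|$ consists of $A$-linear maps
$$f_{n+1}\colon M\to C^{\otimes n}\otimes N\qquad(n\ge0)$$
of degree $|f|-n$. Put
$$(g\circ f)_{n+1}=\sum_{p+q=n}(-1)^{p|g|}\,(1^{\otimes p}\otimes g_{q+1})\,f_{p+1},\tag{2.1}$$
$$(\delta f)_{n+1}=(-1)^n\,d(f_{n+1})+\sum_{i=1}^{n-1}(-1)^{i-1}\Delta^{(i)}f_n,\tag{2.2}$$
where $d$ is the differential of the Hom complex.

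A *formal $\mathrm A_\infty$-comodule* is a dg-module $M$ with a sequence $c_M=(0,\mathrm{ca}_2,\mathrm{ca}_3,\dots)\colon M\to M$ of degree $1$ such that $\delta c_M+c_M\circ c_M=0$. Morphisms are arbitrary sequences, with composition (2.1) and differential
$$df=\delta f+c_N\circ f-(-1)^{|f|}f\circ c_M .$$
The word *formal* indicates that no finiteness condition is imposed on the sequences.

These are the usual formulas with their terms regrouped. Set $\mathrm{ca}_1=d_M$, $\Delta_1=d_C$, $\Delta_2=\Delta$ and $\Delta_j=0$ for $j>2$. The equation for $c_M$ then reads
$$\sum_{i+j+l=m}(-1)^{i+jl}(1^{\otimes i}\otimes\Delta_j\otimes1^{\otimes l})\,\mathrm{ca}_{i+1+l}=0\qquad(m\ge1),$$
where $\Delta_j$ stands for $\mathrm{ca}_j$ when $l=0$. The opposite choice of signs for $\mathrm{ca}_1$ and $\Delta_1$ gives an isomorphic dg-category: multiply $\mathrm{ca}_n$ by $(-1)^n$ and $f_n$ by $(-1)^{|f|+n-1}$.

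The comodule is *homotopy-counital* if $(\varepsilon\otimes1)\mathrm{ca}_2$ is homotopic to $\mathrm{id}_M$ as a map of dg-modules. Such comodules form the full dg-subcategory $C\text{-}\mathsf{comod}^{\mathsf{hcu},\mathsf{formal}}_\infty(A)$.

## 3 Homotopy limits in dg-categories

Let $\mathscr A=\mathscr A^\bullet$ be a cosimplicial dg-category, with cofaces $\partial^i$ and codegeneracies $\sigma^i$. For $M\in\mathscr A^0$, write $M_i$ for its image in $\mathscr A^n$ under the vertex $i\in[n]$. For a morphism $a$ of $\mathscr A^{j-i}$, write $a_{[i,j]}$ for its image under the inclusion of the interval $[i,j]\subset[n]$.

We first define a dg-category $K\mathscr A$ with the same objects as $\mathscr A^0$. Let $e$ be a symbol of degree $1$. A morphism $M\to N$ is a formal series
$$\alpha=\sum_{n\ge0}e^n\alpha_n,\qquad \alpha_n\in\mathscr A^n(M_0,N_n)\ \text{ of degree }|\alpha|-n .$$
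Composition and differential are given termwise by
$$(e^qb)(e^pa)=(-1)^{p|b|}\,e^{p+q}\,b_{[p,p+q]}\,a_{[0,p]},\tag{3.1}$$
$$D(e^na)=(-1)^ne^n\,da+\sum_{i=1}^n(-1)^{n+1-i}\,e^{n+1}\,\partial^ia.\tag{3.2}$$

The signs are the Koszul signs for $De=-e^2$, where doubling the $i$th letter of $e^n$ from the right applies $\partial^i$ to the coefficient. The cosimplicial identities give $D^2=0$. The Leibniz rule holds because $\partial^i$ acts on the product in (3.1) through $a$ if $i\le p$, and through $b$, as $\partial^{i-p}$, if $i>p$.

The dg-category $T\mathscr A$ has as objects the pairs $(M,\theta)$, where $\theta=\sum_{n\ge1}e^n\theta_n$ is an endomorphism of $M$ in $K\mathscr A$ of degree $1$ such that
$$D\theta+\theta^2=0\qquad\text{and}\qquad\theta_1\text{ is a homotopy equivalence.}$$
Morphisms $(M,\theta)\to(N,\eta)$ are the morphisms $M\to N$ of $K\mathscr A$, with the twisted differential
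$$d\alpha=D\alpha+\eta\alpha-(-1)^{|\alpha|}\alpha\theta .$$

The construction is functorial in $\mathscr A$, and there are natural dg-functors
$$\lim\mathscr A\xrightarrow{\ \iota\ }T\mathscr A\xrightarrow{\ \mathrm{ev}\ }\mathscr A^0 .$$
Here $\mathrm{ev}(M,\theta)=M$ and $\mathrm{ev}(\alpha)=\alpha_0$. To define $\iota$, identify objects and morphisms of $\lim\mathscr A$ with their components in $\mathscr A^0$. These have the same image under all vertices, so we may put $\iota(M)=(M,e\cdot\mathrm{id})$ and $\iota(a)=e^0a$.

**3.3. Proposition.** *Let $\mathscr A$ be any cosimplicial dg-category and $\mathscr A\to\mathscr F$ an injectively fibrant replacement. Then both dg-functors in*
$$T\mathscr A\longrightarrow T\mathscr F\xleftarrow{\ \iota\ }\lim\mathscr F=\operatorname{holim}_{\boldsymbol\Delta}\mathscr A$$
*are quasi-equivalences.*

The proof takes three lemmas.

**3.4. Lemma.**

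(i) *A closed morphism $\alpha$ of degree $0$ in $T\mathscr A$ is a homotopy equivalence if $\alpha_0$ is one.*

(ii) *The functor $T$ takes componentwise quasi-equivalences to quasi-equivalences.*

*Proof.* Filter the Hom complexes of $T\mathscr A$ by powers of $e$. We have $d(e^na)=(-1)^ne^nda$ modulo higher powers, so the $n$th graded piece is a shift of $\mathscr A^n(M_0,N_n)$. A filtered map between such complexes that is a quasi-isomorphism on graded pieces is a quasi-isomorphism. Indeed, in its cone one constructs a primitive of any cocycle one power of $e$ at a time.

(i) On graded pieces, postcomposition with $\alpha$ is postcomposition with images of $\alpha_0$. It is therefore a quasi-isomorphism on the Hom complexes out of any object. The Yoneda lemma in $H^0T\mathscr A$ gives the claim.

(ii) Every diagram is projectively fibrant. By Ken Brown's lemma, it suffices to treat a componentwise trivial fibration $F\colon\mathscr A\to\mathscr B$. The filtration shows that $TF$ is a quasi-isomorphism on Hom complexes. We show that it is surjective on objects.

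Given $(N,\eta)\in T\mathscr B$, lift $N$ to an object $M$, and lift $\eta$ to a series $\theta$ of degree $1$ without constant term. The curvature $\kappa=D\theta+\theta^2$ is killed by $F$ and satisfies $D\kappa=\kappa\theta-\theta\kappa$. If $e^n\kappa_n$ is its lowest term, then $n\ge1$, and this identity gives $d\kappa_n=0$.

The kernel of $F$ on $\mathscr A^n(M_0,M_n)$ is acyclic, so $\kappa_n=(-1)^ndu$ for some $u$ in that kernel. Then $\theta-e^nu$ is another lift of $\eta$, and its curvature is divisible by $e^{n+1}$. Repeating this changes each coefficient of $\theta$ at most once and produces a lift with zero curvature. Its coefficient $\theta_1$ is a homotopy equivalence, because $\eta_1$ is one and $H^0F$ is fully faithful. $\square$

### Décalage

Let $[p]\star[q]=[p+q+1]$ be the ordinal sum, with $[p]$ placed before $[q]$. Then $\mathscr A^{p\star q}=\mathscr A^{p+q+1}$ is cosimplicial in each of $p$ and $q$. Define a cosimplicial dg-category $R\mathscr A$ by
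$$(R\mathscr A)^q=T(\mathscr A^{\bullet\star q}).$$
The two summands of $[p]\star[q]$ give two maps:

- The left inclusions $[p]\subset[p]\star[q]$ induce dg-functors $T\mathscr A\to(R\mathscr A)^q$, compatible as $q$ varies. They define $\ell\colon T\mathscr A\to\lim R\mathscr A$.
- The right inclusions $[q]\subset[p]\star[q]$ induce dg-functors $r^q\colon\mathscr A^q\to\lim_p\mathscr A^{p\star q}\xrightarrow{\iota}(R\mathscr A)^q$. They define a map of diagrams $r\colon\mathscr A\to R\mathscr A$.

The two inclusions act in the same way on objects and morphisms of $\lim\mathscr A$. Hence $\ell\circ\iota=\lim r$. In the other order, the corresponding identity holds up to homotopy.

**3.5. Lemma.** *The dg-functors $\iota\circ\ell$ and $Tr$ from $T\mathscr A$ to $TR\mathscr A$ satisfy $\iota\circ\ell\sim Tr$.*

*Proof.* We first spell out the two functors. The target is obtained by applying $T$ twice to $\mathscr A^{\bullet\star\bullet}$. Rename the symbol $e$ as $x$ in the inner application (index $p$) and as $y$ in the outer one (index $q$).

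Applying $K$ twice gives a dg-category with the objects of $\mathscr A^{0\star0}=\mathscr A^1$. Its morphisms are series $\sum y^qx^pa_{pq}$ with $a_{pq}$ in $\mathscr A^{p\star q}$. We denote its differential by $D$ again. By (3.1), its composition is
$$(y^{q'}x^{p'}b)(y^qx^pa)=(-1)^{qp'+(p+q)|b|}\,y^{q+q'}x^{p+p'}\,b_{[p,p+p']\star[q,q+q']}\;a_{[0,p]\star[0,q]}.\tag{3.6}$$
An object of $TR\mathscr A$ carries an inner and an outer twisting element. Each adds a commutator to the differential, so the Hom complexes of $TR\mathscr A$ are those just described, with $D$ twisted by the sum of the two elements.

For a morphism $\alpha$ of $K\mathscr A$, put
$$\alpha^\ell=\sum_p x^p\alpha_p,\qquad \alpha^r=\sum_q y^q\alpha_q,$$
where the coefficients are transported along $[p]\subset[p]\star[0]$ and $[q]\subset[0]\star[q]$ respectively. Abbreviate $x\cdot\mathrm{id}$ and $y\cdot\mathrm{id}$ to $x$ and $y$. The two functors are
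$$\iota\ell\colon\ (M,\theta)\mapsto(M_0,\ \theta^\ell+y),\quad\alpha\mapsto\alpha^\ell;\qquad\quad Tr\colon\ (M,\theta)\mapsto(M_1,\ x+\theta^r),\quad\alpha\mapsto\alpha^r .$$
Thus a morphism $\gamma\colon\iota\ell(M,\theta)\to Tr(N,\eta)$ is a sum of terms $y^qx^pa$, with $a\in\mathscr A^n(M_0,N_n)$ and $n=p+q+1$. Its differential is
$$d\gamma=D'\gamma+\eta^r\gamma-(-1)^{|\gamma|}\gamma\theta^\ell,\qquad\text{where}\quad D'\gamma=D\gamma+x\gamma-(-1)^{|\gamma|}\gamma y .$$
By (3.2) and (3.6),
$$D'(y^qx^pa)=(-1)^{n-1}y^qx^p\,da+\sum_{i=1}^{p+1}(-1)^{n-i}y^qx^{p+1}\partial^ia-\sum_{i=p+1}^{n}(-1)^{n-i}y^{q+1}x^p\,\partial^ia.\tag{3.7}$$
The two terms with $i=p+1$ come from $x\gamma$ and $\gamma y$, and all others come from $D$.

Now cut each simplex in two in all possible ways. That is, define a map $h$ of degree $-1$ by
$$h(e^na)=\sum_{p+q+1=n}(-1)^q\,y^qx^p\,a ,$$
the sum being empty for $n=0$. We claim that
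$$h(\beta\alpha)=h(\beta)\,\alpha^\ell+(-1)^{|\beta|}\beta^r\,h(\alpha),\tag{3.8}$$
$$hD=-D'h.\tag{3.9}$$

For (3.8), take $\alpha=e^na$ and $\beta=e^mb$. Then
$$h(\beta\alpha)=\sum_{p+q+1=m+n}(-1)^{q+n|b|}\,y^qx^p\,b_{[n,n+m]}a_{[0,n]} .$$
By (3.6), the terms with $p\ge n$ add up to $h(\beta)\alpha^\ell$. The remaining terms, those with $q\ge m$, add up to $(-1)^{m+|b|}\beta^rh(\alpha)$.

For (3.9), apply both sides to $e^na$. The terms containing $da$ agree. For $p+q=n$, formula (3.7) shows that the coefficient of $y^qx^p$ in $D'h(e^na)$ is
$$(-1)^q\sum_{i=1}^{p}(-1)^{n-i}\partial^ia\;-\;(-1)^{q-1}\sum_{i=p+1}^{n}(-1)^{n-i}\partial^ia\;=\;(-1)^q\sum_{i=1}^n(-1)^{n-i}\partial^ia .$$
By (3.2), this is the negative of its coefficient in $hD(e^na)$. This proves the claim.

Apply $h$ to the equation $D\theta+\theta^2=0$. By (3.8) and (3.9),
$$0=-D'h(\theta)+h(\theta)\theta^\ell-\theta^rh(\theta)=-d\,h(\theta).$$
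So $h(\theta)\colon\iota\ell(M,\theta)\to Tr(M,\theta)$ is closed of degree $0$. Its constant coefficient is $\theta_1$. Two applications of Lemma 3.4(i) show that $h(\theta)$ is a homotopy equivalence.

Finally, let $\alpha\colon(M,\theta)\to(N,\eta)$ be any morphism. Applying $h$ to $d\alpha=D\alpha+\eta\alpha-(-1)^{|\alpha|}\alpha\theta$ gives in the same way
$$h(d\alpha)+d\,h(\alpha)=h(\eta)\,\alpha^\ell-\alpha^r\,h(\theta).\tag{3.10}$$
For closed $\alpha$, the right-hand side is therefore exact. Hence the isomorphisms $[h(\theta)]$ are natural on cohomology. $\square$

**3.11. Lemma.** *The map $r\colon\mathscr A\to R\mathscr A$ is a componentwise quasi-equivalence.*

*Proof.* Fix $n$ and put $\mathscr B=\mathscr A^{\bullet\star n}$, so that $r^n\colon\mathscr A^n\to T\mathscr B$. Let $\sigma=\sigma^0\colon[0]\star[n]\to[n]$. The composite
$$\rho\colon T\mathscr B\xrightarrow{\ \mathrm{ev}\ }\mathscr A^{0\star n}\xrightarrow{\ \sigma\ }\mathscr A^n$$
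satisfies $\rho r^n=\mathrm{id}$. To treat $r^n\rho$, compose the two functors of Lemma 3.5 for the diagram $\mathscr B$ with
$$G\colon TR\mathscr B\xrightarrow{\ \mathrm{ev}\ }T(\mathscr A^{\bullet\star0\star n})\xrightarrow{\ T(1\star\sigma)\ }T\mathscr B .$$

The map $1\star\sigma\colon[p]\star[0]\star[n]\to[p]\star[n]$ restricts to the identity on $[p]\star[n]$. Hence $G\circ\iota\ell_{\mathscr B}=\mathrm{id}$. On $[0]\star[n]$ it restricts to $\sigma$ followed by the right inclusion. Hence $G\circ Tr_{\mathscr B}=r^n\rho$. Lemma 3.5 now gives $r^n\rho\sim\mathrm{id}$. $\square$

*Proof of Proposition 3.3.* The first arrow is a quasi-equivalence by Lemma 3.4(ii). For the second, choose an injectively fibrant replacement $w\colon R\mathscr F\to\mathscr G$ and consider
$$\lim\mathscr F\xrightarrow{\ \iota\ }T\mathscr F\xrightarrow{\ \lim(w)\circ\ell\ }\lim\mathscr G\xrightarrow{\ \iota\ }T\mathscr G .$$
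By Lemma 3.11, $wr\colon\mathscr F\to\mathscr G$ is a componentwise quasi-equivalence.

The first two arrows compose to $\lim(wr)$. This is a quasi-equivalence because $\mathscr F$ and $\mathscr G$ are injectively fibrant.

By naturality of $\iota$ and Lemma 3.5, the last two arrows compose to $T(w)\circ\iota\ell\sim T(wr)$. This is a quasi-equivalence by Lemma 3.4(ii).

By the two-out-of-six property, all three arrows are quasi-equivalences. $\square$

**3.12. Remark.** Multiply each coefficient $\alpha_n$ by $(-1)^{n|\alpha|+n(n+1)/2}$, and do the same to $\theta_n$ with $|\theta|=1$. This turns the formulas defining $T\mathscr A$ into those of Arkhipov and Ørsted (2018b, Chapter 4). Proposition 3.3 thus recovers their solution of the conjecture of Block, Holstein and Wei.

### Homotopy descent of dg-schemes

Affine dg-schemes form the opposite of the category of non-positively graded commutative dg-algebras. The dg-category $\mathbf{QCoh}(\mathbf X)$ consists of all dg-modules over the algebra of functions on $\mathbf X$.

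Let $\mathbf X_\bullet$ be a simplicial affine dg-scheme with algebras of functions $A^\bullet$. Pullbacks compose only up to canonical isomorphism, so we rectify the diagram $\mathbf{QCoh}(\mathbf X_\bullet)$ in the usual way (compare Block, Holstein and Wei 2017, Section 4.1). An object in degree $n$ is a pair $(\varphi,M)$, with $\varphi\colon[m]\to[n]$ in $\boldsymbol\Delta$ and $M$ a dg-module over $A^m$. Hom complexes are those between the modules $A^n\otimes_{A^m}M$. A map $\psi$ of $\boldsymbol\Delta$ sends $(\varphi,M)$ to $(\psi\varphi,M)$ and acts on morphisms by extension of scalars.

The result is a strict diagram $\mathscr Q$. Each $\mathscr Q^n$ is equivalent to $\mathbf{QCoh}(\mathbf X_n)$, compatibly with pullbacks, and we identify its objects with the modules they represent.

**3.13. Theorem.** *Let $\mathbf X_1\rightrightarrows\mathbf X_0$ be a groupoid in affine dg-schemes, with nerve $\mathbf X_\bullet$. Let $A$ and $C$ be the dg-algebras of functions on $\mathbf X_0$ and $\mathbf X_1$, so that $C$ is a counital coalgebra in dg-bimodules over $A$. Then there is a quasi-equivalence*
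$$\operatorname{holim}_{\boldsymbol\Delta}\mathbf{QCoh}(\mathbf X_\bullet)\;\simeq\;C\text{-}\mathsf{comod}^{\mathsf{hcu},\mathsf{formal}}_\infty(A).$$

*Proof.* By Proposition 3.3, it suffices to give an equivalence of dg-categories between $T\mathscr Q$ and the right-hand side.

Let $A$ act on $C$ from the left through the vertex $0$ and from the right through the vertex $1$. Since $\mathbf X_\bullet$ is a nerve, $A^n=C^{\otimes n}$. The intervals $[0,p]$ and $[p,p+q]$ correspond to the first $p$ and the last $q$ factors. Moreover, $\partial^i=\Delta^{(i)}$ on $C^{\otimes n}$ for $1\le i\le n$, and $\sigma^0=\varepsilon$ on $C$.

We have $N_n=C^{\otimes n}\otimes N$, while $M_0$ is the extension of scalars of $M$ along the vertex $0$. Adjunction gives isomorphisms of complexes
$$\operatorname{Hom}_{A^n}(M_0,N_n)\cong\operatorname{Hom}_A(M,C^{\otimes n}\otimes N),\qquad a\mapsto\bar a,\quad\bar a(m)=a(1\otimes m).$$
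Evaluating on $1\otimes m$, and using that $b_{[p,p+q]}$ is linear over the first $p$ factors, we find
$$\overline{\partial^ia}=\Delta^{(i)}\bar a,\qquad\overline{b_{[p,p+q]}\,a_{[0,p]}}=(1^{\otimes p}\otimes\bar b)\,\bar a .$$

Put $s_n=(-1)^{n(n-1)/2}$, and assign to a morphism $\alpha$ of $K\mathscr Q$ the sequence $f_{n+1}=s_n\bar\alpha_n$. This is a bijection. The identity $s_{p+q}=(-1)^{pq}s_ps_q$ turns the sign $(-1)^{p(|\beta|-q)}$ in (3.1) into the sign $(-1)^{p|\beta|}$ in (2.1). The identity $s_n=(-1)^{n-1}s_{n-1}$ turns the sign $(-1)^{n-i}$ of $\partial^i\alpha_{n-1}$ in $(D\alpha)_n$ into the sign $(-1)^{i-1}$ in (2.2).

The bijection therefore preserves composition and carries $D$ to $\delta$. It identifies the solutions $\theta=\sum_{n\ge1}e^n\theta_n$ of $D\theta+\theta^2=0$ with the formal $\mathrm A_\infty$-comodule structures on $M$, and it identifies their Hom complexes. Under this identification, $(\varepsilon\otimes1)\mathrm{ca}_2=\sigma^0\theta_1$.

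It remains to show that $\theta_1$ is a homotopy equivalence if and only if $\sigma^0\theta_1$ is homotopic to the identity. For any affine dg-scheme $\mathbf Y$, consider the groupoid $\mathbf X_1(\mathbf Y)\rightrightarrows\mathbf X_0(\mathbf Y)$. An arrow $g\colon u\to v$ gives a morphism
$$t(g)=[g^*\theta_1]\colon u^*M\to v^*M\qquad\text{in }H^0\mathbf{QCoh}(\mathbf Y).$$
The coefficient of $e^2$ in $D\theta+\theta^2=0$ reads
$$d\theta_2=\partial^1\theta_1-\partial^0\theta_1\circ\partial^2\theta_1 .$$
Pulling this back along a composable pair gives $t(g'g)=t(g')\,t(g)$. We also have $t(1_u)=u^*[\sigma^0\theta_1]$.

If $\theta_1$ is a homotopy equivalence, then $t(1_u)$ is an invertible idempotent, hence the identity. Taking $u=\mathrm{id}_{\mathbf X_0}$ gives $[\sigma^0\theta_1]=\mathrm{id}$.

Conversely, if $[\sigma^0\theta_1]=\mathrm{id}$, then every $t(1_u)$ is the identity, so $t(g^{-1})$ is inverse to $t(g)$. Taking $g=\mathrm{id}_{\mathbf X_1}\in\mathbf X_1(\mathbf X_1)$ shows that $\theta_1$ is a homotopy equivalence. $\square$
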